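\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{fr}}}
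\newcommand{\Cat}{\mathrm{Cat}_{\Bbbk}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\dFus}{\mathrm{dFus}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sCfd}{\mathscr{C}^{\mathrm{fd}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mo}{^{\mathrm{mo}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title{Boundary Theories, Descent, and the Witt Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fully extended topological field theory of any dimension $n\ge3$ is recovered from a boundary theory exactly when the boundary detects line operators, provided the codomain has geometric realizations. If the line operators form an abelian category with simple unit, then every nonzero boundary theory detects them. In three dimensions this removes from the theorem of Freed and Teleman the hypotheses on the $0$-sphere, on nondegeneracy, and on the ground field, and it extends that theorem to nonsemisimple categories. The remaining hypothesis on the codomain cannot be dropped. From an elliptic curve with complex multiplication we construct a fully extended theory, valued in dg categories, which has a nonzero boundary theory although its modular category $\SU(3)_1$ is not the center of a fusion category.
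\end{abstract}
\maketitle

{\small\tableofcontents}

How much of a topological field theory can be seen from its boundary? Freed and Teleman~\cite{FT} answered this question for Reshetikhin-Turaev theories. They consider $F\colon\Bord_3\to\sC$, where the fully dualizable part $\sCfd$ contains the 3-category $\Fus$ of complex fusion\footnote{As in \cite{FT}, a fusion category is finite semisimple and rigid, and its unit need not be simple.} categories as a full subcategory, and they assume that
\begin{enumerate}[label=(\alph*)]
\item $F(S^0)$ is isomorphic to a fusion category, and
\item the value $F(S^1_b)$ on the bounding circle is an invertible braided tensor category.
\end{enumerate}
Their main theorem says that a nonzero boundary theory forces $F(S^1_b)$ to be the Drinfeld center of a fusion category. Thus the Witt class of $F(S^1_b)$ obstructs boundary theories. The proof applies the Morita theory of fusion categories to the double of $F$, and this ties it to three dimensions and to semisimple categories.

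We use a descent argument instead. It works in every dimension $n\ge3$, for codomains with geometric realizations, and it gives a necessary and sufficient condition: the bulk is the center of the boundary iff the functor which moves line operators to the boundary is conservative (Theorem~A in \S\ref{ss:main}). When the line operators form an abelian category with simple unit, this holds for every nonzero boundary theory (Theorem~A$'$). In three dimensions the realizations come for free in the setting of \cite{FT}. We obtain their conclusion over any field, without~(a), and with (b) replaced by a condition which is also necessary (Theorem~B in \S\ref{ss:three}). Neither semisimplicity nor 3-dualizability enters the descent argument, so there is a version for finite tensor categories as well (Theorem~B$'$).

Theorem~B retains one hypothesis on the codomain, namely that closed 1-manifolds are sent to ordinary linear categories. One would like the Witt class to be an obstruction for every linear codomain. This is false. For each prime $p\equiv3\pmod4$ we construct a fully extended theory, valued in monoidal dg categories, which satisfies (a) and (b), has the Witt-nontrivial modular category $\SU(p)_1$, and admits a nonzero boundary theory (Theorem~C in \S\ref{ss:dg}).

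The theorems are stated in \S\ref{s:statements}. Section~\ref{s:prelim} proves the descent lemma on which they rest, and \S\ref{s:proofs} contains their proofs. We comment on their physical meaning in \S\ref{s:physics}. Appendix~\ref{s:app} proves a dualizability theorem for a dg analog of fusion categories.

The closest earlier results, besides \cite{FT}, are in \cite{JF,GJF,DS,FHLT}; we compare with them after the statements. The principle that the bulk is the center of the boundary was argued on physical grounds in \cite{KWZ}. A codomain containing all Reshetikhin-Turaev theories is constructed in \cite{FST}.

\section{Background and statement of the main theorems}\label{s:statements}

\subsection{Boundary conditions and line operators}

We write `$n$-category' for `$(\infty,n)$-category', and call it \emph{discrete} if it is an $(n,n)$-category. Fix $n\ge3$ and a symmetric monoidal $n$-category $\sC$ with unit $1$, and set $\Omega\sC=\End(1)$. The right adjoint of a morphism $f$ is $f^R$.

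\begin{definition}\label{d:boundary}
A \emph{boundary condition} for an object $X\in\sC$ is a 1-morphism $\beta\colon1\to X$ for which the following recursion can be carried out. Set $\vep_1=\beta$. For $1\le k\le n-1$ the $k$-morphism $\vep_k$ has a right adjoint, and $\vep_{k+1}\colon\vep_k\vep_k^R\to\id$ is the counit.
\end{definition}

A \emph{boundary theory} for $F\colon\Bord_n\to\sC$ is an extension of $F$ to the bordism category $\Bord_{n,\partial}$ of \cite{L1,FT}. It determines a 1-morphism $\beta\colon 1\to F(+)$ in $\sCfd$, hence a boundary condition. Conversely, by the cobordism hypothesis with singularities every 1-morphism $1\to X$ in $\sCfd$ arises in this way; see \cite[\S4.3]{L1} and \cite{JS,Stw}. We use the cobordism hypothesis only to translate statements about $\sC$ into statements about field theories. Definition~\ref{d:boundary} asks for less than a boundary theory, since it imposes no condition on $X$ or on the units of the adjunctions.

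The \emph{boundary algebra} is the algebra $\Phi=\beta^R\beta$ in $\Omega\sC$. Its center $Z(\Phi)$ is the $(n-2)$-category of endomorphisms of $\Phi$ as a $(\Phi,\Phi)$-bimodule. The center of $X$ is $Z(X)=\End(\id_X)$. There is a monoidal functor
\begin{equation}\label{e:R}
 R\colon Z(X)\longrightarrow Z(\Phi),\qquad z\longmapsto\beta^Rz\beta .
\end{equation}

For a higher category $H$ with a chosen object $a$, put $\Omega(H,a)=(\End(a),\id_a)$. The \emph{line operators} of the bulk and of the boundary form the monoidal 1-categories
\[
 L(X)=\Omega^{n-2}\bigl(\End(X),\id_X\bigr),\qquad
 L(\beta)=\Omega^{n-2}\bigl(\Hom(1,X),\beta\bigr).
\]
Composition with $\beta$ defines the \emph{bulk-to-boundary functor}
\begin{equation}\label{e:partial}
 \partial\colon L(X)\longrightarrow L(\beta).
\end{equation}
For $n=3$ we have $L(X)=Z(X)$ and $L(\beta)=\End(\beta)$. If moreover $X=F(+)$, then $Z(X)$ is the braided category $\Hom\bigl(1,F(S^1_b)\bigr)$; see \cite{DSS,FST}.

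Finally, for each $Y\in\sC$ there is a functor to left $\Phi$-modules
\begin{equation}\label{e:kappa}
 \kappa_Y\colon\Hom(Y,X)\longrightarrow\Mod_\Phi\bigl(\Hom(Y,1)\bigr),\qquad g\longmapsto\beta^Rg .
\end{equation}

\begin{definition}\label{d:TV}
$(X,\beta)$ is a \emph{Turaev-Viro pair} if $\kappa_Y$ is an equivalence for all $Y$. A field theory is \emph{of Turaev-Viro type} if it has a boundary theory for which $(F(+),\beta)$ is such a pair.
\end{definition}

By the Yoneda lemma a Turaev-Viro pair is determined, up to isomorphism, by the algebra $\Phi$. In a Morita category of algebras and bimodules it is the algebra $\Phi$ together with its regular left module. In particular, in $\Fus$ we recover the Turaev-Viro theories of \cite{FT}.

\subsection{Admissible codomains}

An augmented simplicial object $a_\bullet\to a$ in an $m$-category is a \emph{realization} if
\[
 \Hom(a,b)\longrightarrow\Tot\Hom(a_\bullet,b)
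\]
is an equivalence of $(m-1)$-categories for every $b$. We then write $a=|a_\bullet|$. In an ordinary category this is the reflexive coequalizer of $a_1\rightrightarrows a_0$.

\begin{definition}\label{d:adm}
\
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\sC$ is \emph{$k$-cocomplete} if for all parallel $(k-1)$-morphisms $a,b$ every simplicial object of $\Hom(a,b)$ has a realization, and these realizations are preserved by composition, on either side, with $j$-morphisms for all $j\le k$.
\item $\sC$ is \emph{admissible} if it is $k$-cocomplete for $2\le k\le n-1$.
\item $\sC$ is \emph{additive} if its categories of $(n-1)$-morphisms are additive and composition with any fixed $j$-morphism, $j\le n-1$, is an additive functor on them. In that case $\beta$ is \emph{nonzero} if the unit object of $L(\beta)$ is nonzero.
\end{enumerate}
\end{definition}

We use two examples with $n=3$. For a field $\Bbbk$, let $\Cat$ be the 2-category of finitely cocomplete $\Bbbk$-linear categories and right exact functors. Let $\DG$ be the 2-category of presentable dg categories over $\CC$ and colimit-preserving functors. The Morita 3-categories $\Alg_1(\Cat)$ and $\Alg_1(\DG)$ of \cite{JS} are additive and admissible, because realizations of bimodule functors are computed pointwise. The second is also 1-cocomplete, because relative tensor products preserve colimits of bimodule categories. For larger $n$, cocompleteness of this kind is the theme of presentable higher categories \cite{Stf}.

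\subsection{When the boundary determines the bulk}\label{ss:main}

Recall that a functor is \emph{conservative} if it reflects isomorphisms.

\begin{thmA}
Let $\sC$ be an admissible symmetric monoidal $n$-category, $n\ge3$, and let $\beta\colon1\to X$ be a boundary condition with boundary algebra $\Phi$. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the bulk-to-boundary functor $\partial\colon L(X)\to L(\beta)$ is conservative;
\item $R\colon Z(X)\to Z(\Phi)$ is an equivalence;
\item $\kappa_Y$ is fully faithful for every $Y\in\sC$.
\end{enumerate}
If $\sC$ is also 1-cocomplete, they hold iff $(X,\beta)$ is a Turaev-Viro pair.
\end{thmA}

Condition (i) concerns 1-categories whatever the value of $n$. In the abelian case it can be checked on the unit.

\begin{thmAp}
Assume in Theorem~A that $\sC$ is discrete and additive and that $L(X)$ is abelian. Then \textnormal{(i)--(iii)} hold iff $\partial$ sends no nonzero quotient of the unit of $L(X)$ to zero. In particular, if that unit is simple, they hold iff $\beta$ is nonzero.
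\end{thmAp}

So if such a $\sC$ is also 1-cocomplete, an $n$-dimensional theory whose line operators form an abelian category with simple unit has a nonzero boundary theory iff it is of Turaev-Viro type. We prove both theorems in \S\ref{ss:proofA}.

\begin{remark}
\
\begin{enumerate}
\item The last assertion of Theorem~A uses only the relative composites $|\beta\Phi^\bullet N|$, for left $\Phi$-modules $N$, and their preservation by $\beta^R$. This is the counterpart of the `fusion tensor cocompleteness' under which \cite{FT} identify $F$ with a Turaev-Viro theory.
\item The idea of following the chain of counits is due to Johnson-Freyd \cite[\S2.1]{JF}, building on the categorical Schur lemma of \cite{DR}. He shows that in a Karoubi complete $\CC$-linear $n$-category, if $L(X)$ is semisimple and its unit has endomorphisms $\CC$, then a nonzero fully adjunctible morphism to $X$ extends to a condensation in the sense of \cite{GJF}. That argument splits the last counit $\vep_n$. Here $\vep_n$ need not split, and descent takes the place of the splitting.
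\end{enumerate}
\end{remark}

\subsection{Three dimensions}\label{ss:three}

The next theorem has no cocompleteness hypothesis.

\begin{thmB}
Let $\Bbbk$ be a field and let $\sC$ be a discrete symmetric monoidal 3-category such that $\Omega\sCfd$ is a full symmetric monoidal subcategory of $\Cat$. Let $F\colon\Bord_3\to\sC$ be any theory with a boundary theory $\beta$. Then $\Phi\simeq\End_{\sCfd}(\beta)$ is a fusion category, and
\[
 R\colon F(S^1_b)\longrightarrow Z(\Phi)
\]
is a braided tensor functor to its Drinfeld center. It is an equivalence iff $\partial$ is nonzero on each simple summand of the unit of $F(S^1_b)$. In particular, it is an equivalence if that unit is simple and $\beta$ is nonzero.
\end{thmB}

This contains the main theorem of \cite{FT}. Their hypothesis on $\sC$ makes $\Omega\sCfd$ the full subcategory of finite semisimple categories. Hypothesis~(b) makes the unit simple, since otherwise $F(S^1_b)$ would be zero or a nontrivial direct sum. A boundary theory which is nonzero in their sense has nonzero value on a point, so is nonzero in ours.

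A \emph{finite tensor category} is a finite abelian rigid monoidal category with simple unit. A nonsemisimple one is not 3-dualizable \cite{DSS}, but its regular module satisfies Definition~\ref{d:boundary}. So its Drinfeld center is the center of an object with a nonzero boundary condition. Here is the converse.

\begin{thmBp}
Let $\Bbbk$ be perfect. Let $\sC$ be a discrete, additive, admissible symmetric monoidal 3-category such that $\Omega\sC$ is a full symmetric monoidal subcategory of $\Cat$ whose objects are finite abelian categories. Suppose that $Z(X)$ is a finite tensor category, not necessarily semisimple, and that $X$ has a nonzero boundary condition. Then $Z(X)$ is braided equivalent to the Drinfeld center of a finite tensor category.
\end{thmBp}

The proofs are in \S\ref{ss:proofB}. The last step for Theorem~B$'$, which replaces $\Phi$ by a rigid category, is a theorem of D\'ecoppet and Stroi\'nski \cite{DS}.

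\subsection{The Witt obstruction depends on the codomain}\label{ss:dg}

For a finite semisimple complex category $B$, let $D(B)\in\DG$ be its derived category. In this way fusion categories become objects of $\Alg_1(\DG)$. Let $A\mo$ denote the monoidal opposite of $A$.

\begin{thmC}
Let $p\equiv3\pmod4$ be prime and let $B$ be the modular fusion category $\SU(p)_1$. There is a monoidal dg category $A$ such that $A$ and its regular left module lie in $\Alg_1(\DG)^{\mathrm{fd}}$, and
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $A\otimes A\mo$ is isomorphic to $D(B)$ in $\Alg_1(\DG)$;
\item $Z(A)$ is braided equivalent to $D(B)$.
\end{enumerate}
Hence there is a theory $F\colon\Bord_3\to\Alg_1(\DG)$ with $F(S^0)\cong D(B)$ and $F(S^1_b)\simeq D(B)$ which admits a nonzero boundary theory. Yet $B$ is not the Drinfeld center of a fusion category.
\end{thmC}

The category $A$ is the derived category of an elliptic curve with a twisted convolution product; see \S\ref{ss:proofC}.

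\begin{remark}
\
\begin{enumerate}
\item The hypothesis of \cite{FT} which fails is that $\Fus$ be a \emph{full} subcategory. The theory is still of Turaev-Viro type, but its boundary algebra is not a fusion category. Passing to the homotopy 3-category gives an example with discrete codomain.
\item The central charge obstruction discussed in \cite{FT} does not apply. It requires a nonzero boundary state on a surface of genus at least~3, and such a surface has no 2-framing.
\item Twisted convolution on a torus was proposed as a model of toral Chern-Simons theory in \cite{FHLT}. Those authors use skyscraper sheaves on a compact real torus, and the center has a continuous factor. With coherent sheaves the center is finite. Our braiding is an analog, for abelian varieties, of Drinfeld's metric group of a skew-symmetric biextension of a unipotent group \cite{Da}. For such biextensions of abelian varieties see~\cite{P}.
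\item We do not know whether every modular fusion category occurs as in Theorem~C. Nor do we know how far admissibility can be weakened in Theorem~A when $n\ge4$.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Bar resolutions}

We use three standard facts; compare \cite[\S4.7]{L2}. A split augmented simplicial object is a realization. An augmented simplicial module over a monad is a realization if it is split after forgetting the module structure. In a limit of higher categories with realizations, taken along functors which preserve them, realizations exist and are computed termwise.

Let $f\colon x\to y$ be a 1-morphism with a right adjoint in a higher category $\sD$. The comonad $P=ff^R$ defines an augmented simplicial object $P^{\bullet+1}\to\id_y$. It becomes split after composing with $f$ on the right or with $f^R$ on the left.

\begin{definition}
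$f$ is a \emph{cover} if $P^{\bullet+1}g\to g$ is a realization in $\Hom(w,y)$ for every 1-morphism $g\colon w\to y$.
\end{definition}

\begin{lemma}\label{l:monadic}
A boundary condition $\beta$ is a cover iff every $\kappa_Y$ is fully faithful. In that case \eqref{e:R} is an equivalence.
\end{lemma}

\begin{proof}
Let $r\colon H\to H'$ be a functor with left adjoint $\ell$, and let $\bar r$ be its lift to modules over the monad $r\ell$. Since $\bar r\ell c$ is the free module on $c$, the functor $\bar r$ is an equivalence on $\Hom(\ell c,b)$ for all $b,c$. Suppose that $a_\bullet\to a$ has all its terms $a_j$ in the image of $\ell$, and that $ra_\bullet\to ra$ is split. Then $\bar ra_\bullet\to\bar ra$ is a realization, so
\begin{equation}\label{e:tot}
 \Hom(\bar ra,\bar rb)\simeq\Tot\Hom(\bar ra_\bullet,\bar rb)\simeq\Tot\Hom(a_\bullet,b),
\end{equation}
compatibly with the maps from $\Hom(a,b)$. Thus $a_\bullet\to a$ is a realization iff $\bar r$ is an equivalence on $\Hom(a,b)$ for all $b$.

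Let $P=\beta\beta^R$. For the first assertion take $H=\Hom(Y,X)$, $r(g)=\beta^Rg$, $\ell(N)=\beta N$, and $a_\bullet=P^{\bullet+1}g$. Then $\bar r=\kappa_Y$. For the second take $H=\End(X)$, $r(M)=\beta^RM\beta$, $\ell(N)=\beta N\beta^R$, and $a_\bullet=P^{\bullet+1}=\beta\Phi^\bullet\beta^R$. The monad is $N\mapsto\Phi N\Phi$, its modules are $(\Phi,\Phi)$-bimodules, and $\bar r$ restricts to \eqref{e:R} on $\End(\id_X)$.
\end{proof}

\subsection{The descent lemma}

The following lemma deduces descent from descent one categorical level down. This mechanism is familiar for sheaves of categories \cite{G,Ma}; we need it in an arbitrary higher category.

\begin{lemma}\label{l:descent}
Let $\sD$ be a 2-cocomplete $m$-category, $m\ge3$. Let $f\colon x\to y$ have a right adjoint, and suppose that the counit $\vep\colon P\to\id_y$ has a right adjoint. If $\vep$ is a cover in $\End(y)$, then $f$ is a cover in $\sD$.
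\end{lemma}

\begin{proof}
Fix $g,h\colon w\to y$. For $M\in\End(y)$ put
\[
 G(M)=\Hom(Mg,h),\qquad \hG(M)=\Tot\Hom(MP^{\bullet+1}g,h).
\]
The augmentation gives $\rho_M\colon G(M)\to\hG(M)$, and we must show that $\rho=\rho_{\id_y}$ is an equivalence. The transition functors in the totalization are compositions with 2-morphisms of $\sD$, and so are the components of $\rho_M$. By 2-cocompleteness, $G(M)$ and $\hG(M)$ have realizations, those in $\hG(M)$ are computed termwise, and $\rho_M$ preserves them.

Both $G$ and $\hG$ are functors of $M$, contravariant on 2-morphisms of $\sD$ and covariant on 3-morphisms, and $\rho_M$ is natural in $M$. Applying them to the adjunction $\vep\dashv\vep^R$ gives adjunctions
\[
 \ell\colon G(P)\rightleftarrows G(\id_y):\!r,\qquad
 \hat\ell\colon\hG(P)\rightleftarrows\hG(\id_y):\!\hat r .
\]
The left adjoints $\ell,\hat\ell$ are precomposition with $\vep^R$, and $r,\hat r$ are precomposition with $\vep$. By naturality $(\rho_P,\rho)$ intertwines the two adjunctions, including units and counits. We make two observations.
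\begin{enumerate}
\item \emph{$\rho_P$ is an equivalence.} Indeed $PP^{\bullet+1}g\to Pg$ is split, because $P=ff^R$.
\item \emph{Every object of $G(\id_y)$ is a realization of objects in the image of $\ell$, and likewise for $\hG(\id_y)$ and $\hat\ell$.} Put $Q=\vep\vep^R$. By hypothesis $Q^{\bullet+1}\to\id$ is a realization in $\End(\id_y)$. For $b\in G(\id_y)$ the diagram $(\ell r)^{\bullet+1}b\to b$ is obtained from it by composing with $g$ and then with $b$, so is a realization. For $b\in\hG(\id_y)$ the same argument, with $P^{j+1}g$ in place of $g$, applies to the $j$th component of $(\hat\ell\hat r)^{\bullet+1}b\to b$.
\end{enumerate}
For $a\in G(P)$ and $b\in G(\id_y)$, the map induced by $\rho$ on $\Hom(\ell a,b)$ is the composite
\[
 \Hom(\ell a,b)\simeq\Hom(a,rb)\longrightarrow\Hom(\rho_Pa,\hat r\rho b)\simeq\Hom(\rho\ell a,\rho b).
\]
By (1) it is an equivalence. Since $\rho$ preserves realizations, (2) now shows that $\rho$ is fully faithful. By (1) its essential image contains the image of $\hat\ell$. By (2) any object of $\hG(\id_y)$ is then the realization of a simplicial object in the essential image of $\rho$. Lift that simplicial object to $G(\id_y)$ and realize it there. This shows that $\rho$ is essentially surjective.
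\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorems A and A$'$}\label{ss:proofA}

Set $(\sD_1,y_1)=(\sC,X)$ and $(\sD_{k+1},y_{k+1})=\Omega(\sD_k,y_k)$. Then $\vep_k$ is a 1-morphism of $\sD_k$ with target $y_k$, and $\sD_n=L(X)$ has unit $\mathbf1=y_n$. The object $Q=\vep_{n-1}\vep_{n-1}^R$ is a coalgebra in $L(X)$ with counit $\vep_n$. Since $\sC$ is $(n-1)$-cocomplete, its bar resolution defines a morphism of line operators
\begin{equation}\label{e:u}
 u\colon|Q^{\bullet+1}|\longrightarrow\mathbf1 .
\end{equation}

\begin{lemma}\label{l:cover}
If $u$ is invertible, then $\beta$ is a cover.
\end{lemma}

\begin{proof}
Realizations of $(n-1)$-morphisms are preserved by composition, so $\vep_{n-1}$ is a cover in $\sD_{n-1}$. For $1\le k\le n-2$ the higher category $\sD_k$ is 2-cocomplete, since $\sC$ is $(k+1)$-cocomplete. Apply Lemma~\ref{l:descent} in turn to $\vep_{n-2},\dots,\vep_1=\beta$.
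\end{proof}

\begin{lemma}\label{l:peel}
For every boundary condition, $\partial u$ is invertible.
\end{lemma}

\begin{proof}
For $1\le k\le n-1$, precomposition with $\vep_k$ is a functor out of $\sD_{k+1}=\End(y_k)$. Looping it $n-1-k$ times gives a functor $\partial_k$ out of $L(X)$, and $\partial_1=\partial$. The diagram $Q^{\bullet+1}\vep_{n-1}\to\vep_{n-1}$ is split, so $\partial_{n-1}u$ is invertible. It suffices to show that $\partial_k$ factors through $\partial_{k+1}$ for $k\le n-2$.

Write $f=\vep_k$ and $\vep=\vep_{k+1}$, and let $\eta$ be the unit of $f\dashv f^R$. The triangle identity gives isomorphisms
\[
 zf\;\cong\;(zf)\circ(\vep f)\circ(f\eta)\;\cong\;\bigl((z\circ\vep)f\bigr)\circ(f\eta),
\]
natural in $z\in\End(\id_{y_k})$. So the functor $z\mapsto zf$ factors through $z\mapsto z\circ\vep$. Loop this factorization $n-2-k$ times.
\end{proof}

\begin{proof}[Proof of Theorem A]
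If (i) holds, then $u$ is invertible by Lemma~\ref{l:peel}, and $\beta$ is a cover by Lemma~\ref{l:cover}. By Lemma~\ref{l:monadic} this is equivalent to (iii) and implies (ii).

Assume (ii), and let $v$ be a morphism of $L(X)$ with $\partial v$ invertible. The image of $v$ under $R$ is a top-dimensional morphism of bimodules whose underlying morphism is $\beta^R(\partial v)$. The latter is invertible, hence so is the former. Since $R$ is an equivalence, $v$ is invertible. This proves~(i).

A Turaev-Viro pair satisfies (iii) by definition. Conversely, suppose that (iii) holds and that $\sC$ is 1-cocomplete. Given a left $\Phi$-module $N\colon Y\to1$, let $g=|\beta\Phi^\bullet N|$. The functor $\kappa_Y$ carries $\beta\Phi^\bullet N$ to the bar resolution of $N$, so there is a module map $N\to\kappa_Y(g)$. It is invertible because composition with $\beta^R$ preserves realizations. Thus $\kappa_Y$ is essentially surjective.
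\end{proof}

\begin{proof}[Proof of Theorem A$'$]
The functor $\partial$, and the tensor product of $L(X)$ in each variable, are additive and preserve reflexive coequalizers. So they preserve cokernels. If $\partial$ is conservative and $\partial c=0$, then $0\to c$ is invertible; hence the stated condition is necessary.

Conversely, assume that condition. The maps $u$ and $\vep_n\colon Q\to\mathbf1$ have the same cokernel $c$, and $\partial c=0$ by Lemma~\ref{l:peel}. So $c=0$ and $\vep_n$ is an epimorphism. Let $J\subset Q$ be its kernel. The source of $u$ is the cokernel of
\[
 d=\id\otimes\vep_n-\vep_n\otimes\id\colon Q\otimes Q\longrightarrow Q,
\]
and the image of $d$ lies in $J$. The composite of $d$ with $J\otimes Q\to Q\otimes Q$ is $\id_J\otimes\vep_n$ followed by the inclusion of $J$, and $\id_J\otimes\vep_n$ is an epimorphism by right exactness. So the image of $d$ is $J$, and $u$ is invertible. Now (iii) follows from Lemmas~\ref{l:cover} and~\ref{l:monadic}.
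\end{proof}

\subsection{Proof of Theorems B and B$'$}\label{ss:proofB}

In both theorems $\Bbbk=\Omega^3\sC$ acts on 3-morphisms through the monoidal structure, and all the functors below are $\Bbbk$-linear.

\begin{lemma}\label{l:braided}
Let $n=3$, let $\sC$ be discrete, and let $\Omega\sC$ be a full symmetric monoidal subcategory of $\Cat$. Then $\Phi\simeq\End(\beta)$, the category $Z(\Phi)$ is the Drinfeld center of $\Phi$, and $R$ is braided.\footnote{Reversing the convention for the braiding of $Z(X)$ replaces $\Phi$ by $\Phi\mo$. This does not affect our conclusions.}
\end{lemma}

\begin{proof}
Adjunction identifies $\Phi=\Hom(1,\beta^R\beta)$ with $\End(\beta)$, and the product with composition. By fullness $Z(\Phi)$ is the category of right exact bimodule endofunctors $T$ of $\Phi$. It is identified with the Drinfeld center by sending $T$ to $T(1)$, with the half-braiding $T(1)\,a\cong T(a)\cong a\,T(1)$.

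The endofunctor $R(z)$ is $a\mapsto\partial z\circ a$. One of its module structures is associativity of composition, and the other comes from the interchange isomorphism $\partial z\circ a\cong a\circ\partial z$ of $\sC$. So $R(z)$ corresponds to $\partial z$, with interchange as its half-braiding. For $a=\partial z'$ this isomorphism is the image under $\partial$ of the interchange of $z$ with $z'$, which is by definition the braiding of $Z(X)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We work in $\sCfd$, and first show that it is additive and admissible. By \cite[Appendix~B]{FT}, a 2-dualizable object of $\Cat$ is a finite semisimple abelian category, for any field $\Bbbk$. This applies to every object of $\Omega\sCfd$. If $g,h\colon x\to y$ have transposes $g^T,h^T\colon1\to y\otimes x^\vee$, then
\[
 \Hom(g,h)\simeq\Hom(g^T,h^T)\simeq\Hom\bigl(1,(g^T)^Rh^T\bigr).
\]
By fullness the right side is the category $(g^T)^Rh^T$ itself. So $\Hom(g,h)$ is finite semisimple abelian, and in particular has realizations.

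Every 2-morphism has both adjoints, so composition with it on either side is a left adjoint functor. Composition with a 1-morphism $f$ reduces to this case. Indeed, under the equivalences
\[
 \Hom(fg,fh)\simeq\Hom(g,f^Rfh),\qquad\Hom(gf,hf)\simeq\Hom(gff^R,h)
\]
it becomes composition with the unit or counit of $f\dashv f^R$. Hence all these functors preserve finite colimits, and $\sCfd$ is additive and admissible.

The category $\End(\beta)$ is finite semisimple, and it is rigid because 2-morphisms have both adjoints. So it is a fusion category. The category $L(F(+))=F(S^1_b)$ is semisimple, so the quotients of its unit are sums of simple summands of the unit. Conclude by Theorem~A$'$ and Lemma~\ref{l:braided}.
\end{proof}

For Theorem~B$'$ we quote two results about an algebra $\Psi$ in $\Cat$ whose underlying category is finite abelian, with $\Bbbk$ perfect.
\begin{enumerate}[label=(P\arabic*)]
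\item The projective objects of $\Psi$ have left and right duals iff the multiplication $\Psi\boxtimes\Psi\to\Psi$ has a right exact right adjoint as a bimodule functor \cite[Definition-Proposition~1.3]{BJS}.
\item If the projective objects of $\Psi$ have duals, its unit is indecomposable, and $Z(\Psi)$ is a finite tensor category, then $\Psi$ is Morita equivalent to a finite tensor category \cite[Theorem~1.1]{DS}.
\end{enumerate}

\begin{proof}[Proof of Theorem B$'$]
Theorem~A$'$ and Lemma~\ref{l:braided} give a braided equivalence $Z(X)\simeq Z(\Phi)$. The multiplication $\beta^R\vep_2\beta$ of $\Phi$ has the right adjoint $\beta^R\vep_2^R\beta$ as a map of bimodules; the same is true of any boundary algebra.

The unit of $\Phi$ may be decomposable, so let $e$ be an indecomposable summand of it. Regard $\Phi$ as an object of $\Alg_1(\Cat)$, and consider the summand $\Phi e$ of its regular left module. This nonzero 1-morphism $1\to\Phi$ has right adjoint $e\Phi$. The counit $\Phi e\boxtimes e\Phi\to\Phi$ is the restriction of the multiplication to a bimodule summand of $\Phi\boxtimes\Phi$, so it has a right adjoint. Thus $\Phi e$ is a boundary condition, with boundary algebra $\Psi=e\Phi e$. A second application of Theorem~A$'$ and Lemma~\ref{l:braided} gives a braided equivalence $Z(\Phi)\simeq Z(\Psi)$.

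The unit $e$ of $\Psi$ is indecomposable, and its projective objects have duals by (P1). By (P2) it is Morita equivalent to a finite tensor category. Isomorphic objects of a 3-category have braided equivalent centers, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem C}\label{ss:proofC}

Let $E$ be a complex abelian variety of dimension $g$, with addition $m$, dual $E^\vee$, and normalized Poincar\'e bundle $\cP$ on $E\times E^\vee$. All functors on sheaves are derived, $\QCoh$ denotes the dg category of quasicoherent complexes, and $\delta_x$ is the skyscraper sheaf at $x$. Subscripts on line bundles indicate pullbacks.

Let $\phi\colon E\to E^\vee$ be a homomorphism. Its transpose $\phi^\vee$ is characterized by $\cP_{y,\phi x}\cong\cP_{x,\phi^\vee y}$. Assume that
\[
 \psi=\phi-\phi^\vee
\]
is an isogeny, and let $K$ be its kernel. Define line bundles on $E\times E$ by
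\begin{equation}\label{e:LQ}
 \cL_{x,y}=\cP_{x,\phi y},\qquad
 \cQ_{x,y}=\cL_{x,y}\otimes\cL_{y,x}^{-1}\cong\cP_{x,\psi y}.
\end{equation}
They are trivialized along both axes and multiplicative in each variable. Let $A=\QCoh(E)$, with multiplication
\begin{equation}\label{e:mu}
 \mu\colon A\otimes A=\QCoh(E\times E)\longrightarrow A,\qquad\mu=m_*(\cL\otimes-),
\end{equation}
and unit $\delta_0$. We write the product as $*$, and put $A^e=A\otimes A\mo$.

To see that \eqref{e:mu} is coherently associative, let $\sV$ be the following discrete symmetric monoidal 2-category. Its objects are smooth projective varieties. A 1-morphism $S\to T$ is a pair $(f,\cM)$ consisting of a map and a line bundle on $S$, and the 2-morphisms are isomorphisms of line bundles. The assignment $S\mapsto\QCoh(S)$, $(f,\cM)\mapsto f_*(\cM\otimes-)$, is a symmetric monoidal functor $\sV\to\DG$: it is dual to pullback of weight one sheaves on the trivial gerbes $S\times B\mathbb G_m$; see \cite{BFN} for the K\"unneth formula and self-duality of $\QCoh$. Now $(m,\cL)$ makes $E$ an algebra in $\sV$, with associator the isomorphism
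\[
 \cL_{x,y}\otimes\cL_{x+y,w}\;\cong\;\cL_{x,y}\otimes\cL_{x,w}\otimes\cL_{y,w}\;\cong\;\cL_{y,w}\otimes\cL_{x,y+w}
\]
normalized at the origin. The coherence conditions hold because an automorphism of a line bundle on a power of $E$ is determined by its value at the origin. So $A$ is an algebra in $\DG$.

We use the terms `saturated', `rigid', and `derived fusion category' from Appendix~\ref{s:app}.

\begin{lemma}\label{l:rigid}
$A$ is saturated and rigid.
\end{lemma}

\begin{proof}
It is saturated because $E$ is smooth and projective, and $\delta_0$ is compact. The map $m$ is smooth and proper with trivial relative canonical bundle. So $\mu^R\cong\cL^{-1}\otimes m^*(-)[g]$, which preserves colimits. The associativity square of the group $E$ is Cartesian and consists of smooth proper maps. Base change in that square says that the lax bimodule structure on $\mu^R$ is strict.
\end{proof}

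The center $Z(A)=\Fun_{A^e}(A,A)$ has a forgetful functor $U\colon Z(A)\to A$, evaluation on the unit. It is conservative and preserves colimits. Under $A\simeq\Fun_{A^e}(A\otimes A,A)$ it is precomposition with $\mu$. So it has a left adjoint $I$, precomposition with $\mu^R$.

\begin{lemma}\label{l:monad}
$UI(\cF)\cong\cF\otimes\mathcal O_K$ for every $\cF\in A$.
\end{lemma}

\begin{proof}
$UI(\cF)$ is the value on $\mu^R(\delta_0)$ of the functor $a\boxtimes b\mapsto a*\cF*b$. This functor sends $\mathcal G\in\QCoh(E\times E)$ to the pushforward of
\[
 \cL_{x,y}\otimes\cL_{x,w}\otimes\cL_{y,w}\otimes\mathcal G_{x,w}\otimes\cF_y
\]
along $(x,y,w)\mapsto x+y+w$. The object $\mu^R(\delta_0)$ is $\cL_{x,w}^{-1}[g]$ on the antidiagonal $w=-x$. There the line bundles combine to $\cL_{x,y}\otimes\cL_{y,-x}=\cQ_{x,y}$, and the sum is $y$. By the projection formula, $UI(\cF)\cong\cF\otimes\mathrm{pr}_{2*}\cQ[g]$. Now $\mathrm{pr}_{2*}\cP\cong\delta_0[-g]$ by \cite[\S13]{Mu}. By \eqref{e:LQ} and flat base change, $\mathrm{pr}_{2*}\cQ[g]\cong\psi^*\delta_0=\mathcal O_K$.
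\end{proof}

For $k\in K$ the bundle $\cQ|_{E\times k}$ is trivial. So there is a unique isomorphism of line bundles on $E$,
\begin{equation}\label{e:s}
 s_k(x)\colon\cL_{k,x}\longrightarrow\cL_{x,k},
\end{equation}
normalized at $x=0$. By uniqueness it is multiplicative in $x$ and in $k$. It is therefore a half-braiding on the point $k$ of the algebra $E\in\sV$; equivalently, multiplication by $k$ is a bimodule endomorphism of $E$ in $\sV$. Its image in $\DG$ is an object $z_k\in Z(A)$. We have $Uz_k=\delta_k$ and $z_kz_l\cong z_{k+l}$, and $z_0$ is the unit.

\begin{proposition}\label{p:center}
The finite direct sums of the $z_k$ form a nondegenerate pointed braided fusion category $B_\phi$ with group of simple objects $K$, and $Z(A)\simeq D(B_\phi)$. Moreover, $A$ is a derived fusion category.
\end{proposition}

\begin{proof}
Let $\cF$ be a line bundle on $E$. Choose nonzero maps $\cF\to\delta_k=Uz_k$ for $k\in K$, and let $\theta\colon I(\cF)\to\bigoplus_kz_k$ be their adjoint. By Lemma~\ref{l:monad}, $U\theta$ is a map $\bigoplus_k\delta_k\to\bigoplus_k\delta_k$. It is diagonal, since the supports are disjoint. Its diagonal entries are nonzero, since composing with the unit $\cF\to UI(\cF)$ returns the chosen maps. So $U\theta$, and hence $\theta$, is an isomorphism. It follows that
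\[
 \bigoplus\nolimits_k\RHom(z_k,z_l)\simeq\RHom(\cF,\delta_l)\simeq\CC .
\]
Thus $\RHom(z_k,z_l)$ is $\CC$ if $k=l$ and is zero otherwise. Line bundles are compact generators of $A$, and $U$ is conservative and preserves colimits. So the $I(\cF)$, and hence the $z_k$, are compact generators of $Z(A)$. Therefore $B_\phi$ is an ordinary pointed braided fusion category, and its inclusion extends to a braided equivalence $D(B_\phi)\simeq Z(A)$.

The double braiding of $z_k$ and $z_l$ is the scalar $s_l(k)s_k(l)$. Suppose that it is $1$ for a given $k$ and all $l\in K$. Let $\mathcal N=\cP|_{k\times E^\vee}$. By \eqref{e:LQ}, $t(y)=s_k(y)^{-1}$ is a nowhere vanishing section of $\cQ|_{k\times E}=\psi^*\mathcal N$. For $l\in K$ the ratio $t(y+l)/t(y)$ is a regular function on $E$, so equals $t(l)/t(0)$. In the trivialization $\cQ_{x,l}=\cP_{x,0}=\CC$ the section $s_l$ is the constant $1$, and likewise $t(0)=1$. Hence
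\[
 t(l)/t(0)=\bigl(s_l(k)s_k(l)\bigr)^{-1}=1 .
\]
So $t$ descends along the $K$-cover $\psi$ to a trivialization of $\mathcal N$. By biduality $k=0$, and $B_\phi$ is nondegenerate.

Finally, the counit $\mu\mu^R\to\id_A$ is a morphism in $Z(A)$ with target $z_0$. It is nonzero by the triangle identity. Every object of $D(B_\phi)$ is a sum of shifts of simple objects, so this morphism has a section. With Lemma~\ref{l:rigid} this shows that $A$ is a derived fusion category.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\alpha=(1+\sqrt{-p})/2$ and $E=\CC/\ZZ[\alpha]$, with its principal polarization $\lambda\colon E\to E^\vee$. Put $\phi=\lambda\alpha$. The polarization is symmetric and the Rosati involution is complex conjugation, so $\phi^\vee=\lambda\bar\alpha$. Hence $\psi=\lambda\sqrt{-p}$ is an isogeny of degree $p$, and $K\cong\ZZ/p\ZZ$.

Pointed braided fusion categories are classified by quadratic forms \cite[\S8.4]{EGNO}. There are two nondegenerate forms on $\ZZ/p\ZZ$ up to isomorphism. Since $-1$ is not a square modulo $p$, reversing the braiding exchanges them. One of them gives $B=\SU(p)_1$. Replacing $\alpha$ by $\bar\alpha$ replaces $A$ by $A\mo$ and so reverses the braiding of the center. We may therefore assume $B_\phi\simeq B$, and Proposition~\ref{p:center} gives~(b). By Proposition~\ref{p:dfus}, $A$ and its regular module lie in $\Alg_1(\DG)^{\mathrm{fd}}$.

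For (a) we apply Theorem~A to $X=A^e$ and the left $A^e$-module $A$. This is a boundary condition by Proposition~\ref{p:dfus}, and its boundary algebra is $\Fun_{A^e}(A,A)\simeq D(B)$. Since $A$ is dualizable over $A^e$, we have $L(X)\simeq Z(A)\otimes Z(A\mo)$. By Proposition~\ref{p:center} every object of $L(X)$ is then a sum of shifts of invertible objects. The functor $\partial$ is monoidal, preserves colimits, and has nonzero codomain. So it kills no nonzero object, and being exact it is conservative. By Theorem~A we have a Turaev-Viro pair, whence $A^e\cong D(B)$ in $\Alg_1(\DG)$.

Suppose finally that $B\simeq Z(\Psi)$ for a fusion category $\Psi$. By \cite[Appendix~D]{FT} we may assume that $\Psi$ has simple unit. Every simple object of $\Psi$ is a summand of the image of an object of $Z(\Psi)$, and the Frobenius-Perron dimension of $Z(\Psi)$ is the square of that of $\Psi$ \cite[\S\S7.13, 7.16]{EGNO}. The first fact shows that $\Psi$ is pointed. The second then shows that $p$ is the square of an integer, which is absurd.
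\end{proof}

\section{Application to physics}\label{s:physics}

This section is heuristic. As in \cite{FT}, suppose that a gapped system with a gapped boundary is described at low energy by a fully extended topological theory with a boundary theory. Simplicity of the unit line operator says that the bulk has a single local vacuum. Theorems~A and~A$'$ then suggest that, in any dimension, such a phase is determined by the topological defects on any one of its gapped boundaries. A phase which is not of Turaev-Viro type should conduct on every boundary.

Theorem~C shows that the further step, from `Turaev-Viro type' to `Witt trivial', is not a consequence of locality and topological invariance alone. In that example the local operators on the boundary form the algebra $\operatorname{Ext}^*(\delta_0,\delta_0)$, an exterior algebra on one generator of degree one. We do not expect such a boundary to arise from a unitary Hamiltonian, and we do not claim that the $\SU(3)_1$ phase has a gapped edge. The example shows that an argument for gapless edge modes must use some input, such as unitarity, which excludes cohomological boundary theories.

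\appendix

\section{Derived fusion categories}\label{s:app}

We prove a dg analog of the theorem of Douglas, Schommer-Pries, and Snyder \cite{DSS} that $\Fus$ has duals. All functors are morphisms in $\DG$. Call a functor \emph{compact} if it preserves compact objects; for compactly generated categories this is equivalent to having a right adjoint in $\DG$.

A category $M\in\DG$ is \emph{saturated} if it is compactly generated, $\RHom$ between compact objects is a perfect complex, and $\id_M$ is a compact object of $\Fun(M,M)$. We use the following standard facts; see \cite{TV}.
\begin{enumerate}[label=(S\arabic*)]
\item Saturated categories are closed under tensor products and duals, and the evaluation $M\otimes M^\vee\to D(\CC)$ is compact.
\item An object $x$ of a saturated category is compact iff $\RHom(c,x)$ is perfect for all compact $c$.
\item A compact functor between saturated categories has compact left and right adjoints.
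\end{enumerate}

A compactly generated algebra $A$ in $\DG$ is \emph{rigid} if its unit is compact and its multiplication $\mu$ has a right adjoint as a map of $(A,A)$-bimodules in $\DG$. For rigid $A$ the following hold \cite[Chapter~1, \S9]{GR}.
\begin{enumerate}[label=(R\arabic*)]
\item Compact objects of $A$ have compact left and right duals. In particular, they act on module categories by compact functors.
\item If a functor of $A$-module categories has a left or right adjoint in $\DG$, then it has that adjoint as a module functor.
\item An $A$-module category $M$ which is dualizable in $\DG$ is dualizable over $A$, and composition with $\RHom(1,-)$ identifies $\Fun_A(M,A)$ with $M^\vee$.
\end{enumerate}

\begin{definition}
A \emph{derived fusion category} is a saturated rigid algebra $A$ in $\DG$ for which the counit $\mu\mu^R\to\id_A$ has a section in $\Fun_{A^e}(A,A)$.
\end{definition}

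\begin{proposition}\label{p:dfus}
Derived fusion categories, saturated bimodule categories, compact bimodule functors, and all bimodule transformations form a symmetric monoidal subcategory $\dFus\subset\Alg_1(\DG)$ in which every object has a dual and every 1-morphism and 2-morphism has both adjoints.
\end{proposition}

\begin{proof}
\emph{Closure.} Derived fusion categories are closed under tensor products and monoidal opposites. Let $A$ be one, and let $M$ and $N$ be saturated right and left $A$-modules. The functor $\pi\colon M\otimes N\to M\otimes_AN$ is obtained by applying $(M\otimes N)\otimes_{A^e}-$ to $\mu$. By (S3) and (R2) there are adjunctions $\mu\dashv\mu^R\dashv\mu^{RR}$ of bimodule functors. Hence there are adjunctions $\pi\dashv\pi^R\dashv\pi^{RR}$ in $\DG$, so $\pi$ and $\pi^R$ are compact. The section of the counit makes the identity a retract of $\pi\pi^R$.

It follows that the objects $\pi x$, with $x$ compact, are compact generators of $M\otimes_AN$, and that $\RHom(\pi x,\pi y)=\RHom(x,\pi^R\pi y)$ is perfect for compact $x,y$. The functor $T\mapsto\pi T\pi^R$ on endofunctors has the right adjoint $T'\mapsto\pi^RT'\pi$ in $\DG$, so is compact. Therefore $\pi\pi^R$ is a compact object, and so is its retract the identity. Thus $M\otimes_AN$ is saturated. The description of its generators also shows that relative tensor products of compact functors are compact.

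\emph{Objects and 2-morphisms.} The dual of $A$ is $A\mo$, with evaluation and coevaluation given by the saturated module $A$. A compact bimodule functor has compact adjoints by (S3) and (R2).

\emph{1-morphisms.} Let $M$ be a saturated $(A,A')$-bimodule. By (R3) it has the right adjoint $N=\Fun_A(M,A)\simeq M^\vee$ in $\Alg_1(\DG)$, and $N$ is saturated. We must show that the counit $\mathrm{ev}\colon M\otimes_{A'}N\to A$ and the unit $A'\to N\otimes_AM\simeq\Fun_A(M,M)$ are compact.

Let $x\in M$, $\xi\in N$, and $a\in A$ be compact, and let $a^*$ be the dual of $a$ for which $\RHom(a,-)=\RHom(1,a^*\otimes-)$. Then
\[
 \RHom\bigl(a,\mathrm{ev}(x\otimes\xi)\bigr)\simeq\RHom\bigl(1,\mathrm{ev}(a^*x\otimes\xi)\bigr).
\]
By (R3) the right side is the evaluation pairing of the compact objects $a^*x\in M$ and $\xi\in M^\vee$. It is perfect by (S1), so $\mathrm{ev}(x\otimes\xi)$ is compact by (S2).

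The forgetful functor $U\colon\Fun_A(M,M)\to\Fun(M,M)$ is obtained by applying the functor $\Fun_{A^e}\bigl(-,\Fun(M,M)\bigr)$ to $\mu$. So $\mu^R$ induces a left adjoint $I$, which is compact, and the identity is a retract of $IU$. Since $U(\id_M)$ is compact, $\id_M$ is compact in $\Fun_A(M,M)$. The unit sends $a'\in A'$ to the result of acting by $a'$ on $\id_M$, so it is compact by (R1).

Exchanging the roles of $A$ and $A'$ gives the left adjoint of $M$.
\end{proof}

\end{document}
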